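\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\ac}{a_{\mathrm c}}
\newcommand{\as}{a_{\mathrm s}}
\title{Sharp Dirichlet $p$-eigenvalue asymptotics on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the first Dirichlet $p$-eigenvalue of large geodesic balls, for every $1<p<\infty$, on every asymptotically hyperbolic manifold of dimension $n+1$. No Einstein, Ricci or Yamabe condition is imposed. If the principal $p$-eigenvalue is below $(n/p)^p$, we find the exact constant in the exponential convergence. If it equals $(n/p)^p$, there are two possible expansions, and we compute both through order $R^{-3}$. For $p\ne2$, one of them contains a term $R^{-3}\ln R$.

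A single critical exponent decides which of the three cases occurs. On a conformally compact Einstein manifold, this exponent equals $1$ exactly when the Yamabe constant at infinity is nonnegative.

For such Einstein manifolds we also compute the first correction to the eigenvalue of distance layers around an arbitrary compact set. It has the sign of the Yamabe constant, which answers a question left open by Jin.
\end{abstract}

\section{Introduction}

Let $(X^{n+1},g)$ be a smooth connected complete Riemannian manifold. We call it \emph{asymptotically hyperbolic} (AH) if the complement of a compact set is a collar $(t_0,\infty)\times M$, with $M$ closed and possibly disconnected, on which
\begin{equation}\label{eq:AH}
 g=dt^2+e^{2t}h_x,\qquad x=e^{-t},\qquad
 |\partial_xh_x|+x|\partial_yh_x|\le C .
\end{equation}
Here $y$ denotes coordinates in a fixed finite atlas of $M$, and $h_x$ is a $C^1$ family of metrics for $x>0$ that converges to a metric $h$ as $x\to0$. Every $C^3$ conformally compact metric whose sectional curvatures tend to $-1$ has this form; see Section~\ref{sec:prelim}. The main examples are the conformally compact Einstein (CCE) manifolds, with $\Ric=-ng$. For these, $Y(M,[h])$ denotes the Yamabe constant of the conformal infinity.

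For $1<p<\infty$ and an open set $\Omega\subset X$, put
\[
 \lambda_{1,p}(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}
 \frac{\int_\Omega|\nabla u|^p}{\int_\Omega|u|^p},\qquad
 \Lambda=\Big(\frac np\Big)^p,\qquad
 c_p=\frac{2(p-1)}p\Big(\frac np\Big)^{p-2}.
\]
One always has $\lambda_{1,p}(X)\le\Lambda$ \cite{PAT}. Equality holds on CCE manifolds with $Y\ge0$, by Lee~\cite{Lee} for $p=2$ and by Hijazi--Montiel--Raulot~\cite{HMR} for all $p$.

The eigenvalues $\lambda_{1,p}(B(o,R))$ decrease to $\lambda_{1,p}(X)$. For $p=2$, their expansion in hyperbolic space was studied by Savo~\cite{Savo} and Krist\'aly~\cite{Kristaly}, and Jin~\cite{Jin23} obtained two terms on CCE manifolds with $Y\ge0$. The strongest results we know beyond hyperbolic space are those of Jin~\cite{Jin}. His Theorem~1.1 concerns $p=2$ on smooth CCE manifolds with $n\ge3$. If $\lambda_{1,2}(X)=\frac{n^2}4-\kappa^2$ with $\kappa>0$, it bounds $\lambda_{1,2}(B(o,R))-\lambda_{1,2}(X)$ between two multiples of $e^{-2\kappa R}$. If $\kappa=0$, it shows that this difference is $\pi^2R^{-2}+O(R^{-3})$ or $\frac{\pi^2}4R^{-2}+O(R^{-3})$, according as the continued resolvent is regular or singular at the threshold. For general $p$, his Theorem~1.3 states that on CCE manifolds
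\begin{equation}\label{eq:Jin}
 Y(M,[h])\ge0\quad\Longrightarrow\quad
 \lambda_{1,p}(B(o,R))=\Lambda+\frac{c_p\pi^2}{R^2}+O(R^{-3}).
\end{equation}

We remove the restrictions on $p$, on the curvature and on the Yamabe sign. In each case we also identify the next coefficient, which is the first one to depend on the center $o$. A resolvent is not available for $p\ne2$, so we use the criticality alternative of Pinchover--Tintarev~\cite{PT}. Write
\[
 \E_\lambda(u;D)=\int_D\big(|\nabla u|^p-\lambda|u|^p\big),\qquad
 \E_\lambda(u)=\E_\lambda(u;X).
\]
We say that $X$ is
\begin{itemize}
\item \emph{$p$-supercritical} if $\lambda_{1,p}(X)<\Lambda$;
\item \emph{$p$-subcritical} if there is $0\le\chi\in C_c^\infty(X)$, $\chi\not\equiv0$, such that $\E_\Lambda(u)\ge\int_X\chi|u|^p$ for all $u\in C_c^\infty(X)$;
\item \emph{$p$-critical} if $\lambda_{1,p}(X)=\Lambda$ and $X$ is not $p$-subcritical.
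\end{itemize}

We now describe the quantities in the expansions. Let $X_T=X\setminus\{t\ge T\}$, $\Sigma_T=\partial X_T$ and $p'=\frac p{p-1}$. Integrals over $M$ are taken with respect to $dv_h$. The center enters through the Lipschitz function
\[
 \beta(y)=\lim_{t\to\infty}\big(\operatorname{dist}(o,(t,y))-t\big).
\]
Let $\alpha\ge\frac np$ be the largest root of $n\alpha^{p-1}-(p-1)\alpha^p=\lambda_{1,p}(X)$, and set $\gamma=p\alpha-n$. In the supercritical and critical cases, we show that $-\Delta_p\phi=\lambda_{1,p}(X)\phi^{p-1}$ has a positive solution $\phi$, unique up to scale, and that $e^{\alpha t}\phi$ tends to a positive continuous function $b$ on $M$. Define, in these two cases respectively,
\begin{align}
 \K&=\lim_{\zeta\downarrow0}\zeta\exp\left(\gamma\int_{\alpha^{p-1}+\zeta}^\infty
 \frac{dz}{\lambda_{1,p}(X)-nz+(p-1)z^{p'}}\right),\label{eq:K}\\
 \ac&=\Big(\int_Mb^p\Big)^{-1}\lim_{T\to\infty}
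 \Big(\int_M(T+\beta)b^p-\int_{X_T}\phi^p\Big).\label{eq:ac}
\end{align}
In the subcritical case the relevant number is given by a variational problem at infinity. Let
\[
 \Phi(z)=\Lambda-nz+(p-1)z^{p'},\qquad
 Z'=\Phi(Z),\quad Z(0)=0,\qquad
 U(t)=\big(e^{-nt}/Z'(t)\big)^{1/p}.
\]
Call a positive locally Lipschitz function $u$ on $X$ \emph{admissible} if $u=f(y)U(t)$ for large $t$, with $f\in C^1(M)$. Set
\begin{equation}\label{eq:as}
 \RR(u)=\lim_{T\to\infty}\Big(\E_\Lambda(u;X_T)+Z(T)\int_{\Sigma_T}u^p\Big),\qquad
 \as=\inf_{u\text{ admissible}}\frac{\RR(u)+\int_M\beta f^p}{\int_Mf^p}.
\end{equation}
Finally, $\tau$ and $\tau_+$ are the constants of Lemma~\ref{lem:time}. They depend only on $n$ and $p$.

\begin{theorem}\label{thm:balls}
Let $(X^{n+1},g)$ be AH, let $1<p<\infty$ and fix $o\in X$. As $R\to\infty$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $X$ is $p$-supercritical, then $\gamma>0$ and
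\[
 \lambda_{1,p}(B(o,R))=\lambda_{1,p}(X)
 +\K\,\frac{\int_Mb^pe^{\gamma\beta}}{\int_X\phi^p}\,e^{-\gamma R}+o(e^{-\gamma R}).
\]
\item[\textup{(ii)}] If $X$ is $p$-critical, then
\[
 \lambda_{1,p}(B(o,R))=\Lambda+c_p\pi^2\left(\frac1{4R^2}
 +\frac{p-2}{3n}\,\frac{\ln R}{R^3}+\frac{\ac+\tau_+}{2R^3}\right)+o(R^{-3}).
\]
\item[\textup{(iii)}] If $X$ is $p$-subcritical, then $\as$ is finite and
\[
 \lambda_{1,p}(B(o,R))=\Lambda+c_p\pi^2\left(\frac1{R^2}
 +\frac{2(\as+\tau)}{R^3}\right)+o(R^{-3}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $p=2$ one has $c_2=1$, $\K=\gamma=2\kappa$, $\tau=-\frac2n$ and $\tau_+=0$. Comparison with \cite[Theorem 1.1]{Jin} shows that, in the setting of that theorem, $2$-criticality corresponds to the pole of the resolvent. For $p\ne2$, the logarithm in (ii) shows that the remainder $O(R^{-3})$ of the linear case does not persist.
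\item The closest precedent for (iii) is the case $p=2$, $X=\mathbb H^{n+1}$. For large radial graphs in hyperbolic space, Dai--Ennis--Nguyen--Wei~\cite{DENW} and Park~\cite{Park} describe the $R^{-3}$ terms by a nonlocal operator on the sphere plus a height function. Formula \eqref{eq:as} is a nonlinear counterpart that needs no separation of variables. We do not obtain terms beyond order $R^{-3}$.
\end{enumerate}
\end{remark}

Our second result describes how the three cases depend on $p$.

\begin{theorem}\label{thm:exponent}
For every AH manifold there is $p_*\in[1,\infty)$ such that $X$ is $p$-supercritical for $1<p<p_*$ and $p$-subcritical for $p>p_*$. If $p_*>1$, then $X$ is $p_*$-critical. If $X$ is a $C^{3,\vartheta}$ CCE manifold, with $0<\vartheta<1$ and $n\ge2$, then
\[
 p_*=1\quad\Longleftrightarrow\quad Y(M,[h])\ge0 .
\]
\end{theorem}

Thus the converse of \eqref{eq:Jin}, which fails for the single exponent $p=2$ by \cite[Remark 1.2]{Jin}, holds when all exponents are used. Moreover, every such CCE manifold with $Y<0$ realizes the coefficient $c_p\pi^2/4$ for exactly one $p$. The counterexamples just cited have $1<p_*<2$, so the logarithmic term occurs on hyperbolic manifolds. The monotonicity behind Theorem~\ref{thm:exponent} goes back to Lindqvist~\cite{Lindqvist}; see \cite{BL} for Hardy constants. The last assertion rests on the Cheeger-constant theorem of \cite{HMR}.

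The two terms in \eqref{eq:Jin} do not single out hyperbolic space, but the third term does.

\begin{proposition}\label{prop:rigid}
Let $X$ be AH with $\Ric\ge-ng$, and suppose that $X$ is not isometric to $\mathbb H^{n+1}$. For all $p>1$ and $o\in X$ there is $c>0$ such that, for large $R$,
\[
 \lambda_{1,p}(B(o,R))\le\lambda_{1,p}\big(B^{\mathbb H^{n+1}}(R)\big)-cR^{-3}.
\]
In particular, if $X$ is $p$-subcritical, then its $R^{-3}$ coefficient is strictly smaller than that of $\mathbb H^{n+1}$.
\end{proposition}

Our last result concerns layers. In \cite[Theorem 1.4]{Jin}, the Yamabe sign is recovered from the layers $\{R<t<R+\ell\}$ of a geodesic defining function. Remark~4.3 of that paper leaves open whether this is possible for the layers of an ordinary distance function, which may have a cut locus reaching infinity. We show that it is.

\begin{theorem}\label{thm:layers}
Let $(X^{n+1},g)$, $n\ge3$, be CCE with a $C^3$ geodesic compactification $x^2g=dx^2+h_x$. Let $K\subset X$ be compact and nonempty, let $r=\operatorname{dist}(K,\cdot)$, and put $\beta_K=\lim_{t\to\infty}(r-t)$. For each $\ell>0$,
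\[
 \lambda_{1,2}\big(\{R<r<R+\ell\}\big)=\frac{n^2}4+\frac{\pi^2}{\ell^2}
 +\frac{\pi^2(1-e^{-2\ell})}{2\ell(\pi^2+\ell^2)}\,\mu_K\,e^{-2R}+o(e^{-2R}),
\]
where, with $R_h$ the scalar curvature of $h$,
\[
 \mu_K=\inf_{0\ne\psi\in H^1(M)}\frac{Q_h[\psi]}{\int_Me^{-2\beta_K}\psi^2},\qquad
 Q_h[\psi]=\int_M\Big(|d\psi|_h^2+\frac{n-2}{4(n-1)}R_h\psi^2\Big).
\]
The number $\mu_K$ has the same sign as $Y(M,[h])$.
\end{theorem}

Here $\mu_K$ is the first eigenvalue of the conformal Laplacian of the Lipschitz metric $e^{-2\beta_K}h$. The remainder is the one asked for in \cite[Remark 4.3]{Jin}. It is weaker than the $O(e^{-3R})$ proved there for geodesic layers.

Section~\ref{sec:balls} proves Theorem~\ref{thm:balls} by comparing the energy along each ray of the collar with a solution of a Riccati equation. Section~\ref{sec:exponent} proves Theorem~\ref{thm:exponent} and Proposition~\ref{prop:rigid}, and Section~\ref{sec:layers} proves Theorem~\ref{thm:layers}.

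\section{Large-ball eigenvalues}\label{sec:balls}

We write $\lambda_0=\lambda_{1,p}(X)$ and $z_0=(n/p)^{p-1}$. The function $\Phi$ is convex and nonnegative, with a double zero at $z_0$. The symbol $\nabla^\top$ denotes the part of the gradient tangent to $\Sigma_t$, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{Distance functions and a Picone identity}\label{sec:prelim}

By \eqref{eq:AH}, the shape operator of $\Sigma_t$ is $I+O(x)$. Hence
\[
 H:=\Delta t=n+O(x),\qquad dv_g=J\,dt\,dv_h,\qquad J=e^{nt}(1+O(x)).
\]
The functions $e^{-nt/p}\sin(\pi t/T)$ on $\{T<t<2T\}$ show that $\lambda_0\le\Lambda$.

Condition \eqref{eq:AH} is immediate for a $C^1$ geodesic compactification. Suppose instead that $\rho^2g$ is a $C^3$ compactification with $|d\rho|_{\rho^2g}=1$ on the boundary. The difference between the curvature tensor and that of constant curvature $-1$ is then $O(\rho)$, and so is its covariant derivative. Take for $t$ the distance from the convex hypersurface $\{\rho=\rho_0\}$, with $\rho_0$ small. The Riccati equation for the shape operator gives $\partial_xh_x=O(1)$, and its $y$-derivative gives $\partial_yh_x=O(t)$; see \cite{BG}. So \eqref{eq:AH} holds in this case too.

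The following estimate is known for CCE manifolds \cite[Section 4]{LQS}.

\begin{lemma}\label{lem:dist}
Let $K\subset X$ be compact and nonempty, and let $r=\operatorname{dist}(K,\cdot)$. For large $t$, almost everywhere,
\[
 |d_yr|_h\le C,\qquad 0\le1-\partial_tr\le Cx^2 .
\]
Hence $\beta_K=\lim(r-t)$ is Lipschitz, and $0\le r-t-\beta_K\le Cx^2$.
\end{lemma}

\begin{proof}
Fix a large $T$ with $K\subset X_T$. Consider a unit-speed minimizing geodesic from $K$ to a point outside $\overline{X_T}$, after its last crossing of $\Sigma_T$. It starts with $\dot t\ge0$ and satisfies $\ddot t=(1+O(x))(1-\dot t^2)\ge0$. Either $\dot t\equiv1$, or the derivative of $\ln(1-\dot t^2)$ is $-2(1+O(e^{-t}))\dot t$. In both cases $\dot t\ge0$ and $1-\dot t^2\le Ce^{-2t}$. Where $r$ is differentiable, $\nabla r$ is the final velocity. Therefore $x^2|d_yr|_{h_x}^2=1-(\partial_tr)^2\le Cx^2$ and $\partial_tr\ge0$. Integration in $t$ gives the last assertion.
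\end{proof}

Take $K=\{o\}$, and let $\Omega_R=X\setminus\{t+\beta\ge R\}$ for large $R$. Then
\[
 \Omega_{R-Ce^{-2R}}\subset B(o,R)\subset\Omega_R .
\]
The expansions in Theorem~\ref{thm:balls} are unchanged when $R$ is replaced by $R+o(1)$. It therefore suffices to prove them for $\lambda_R:=\lambda_{1,p}(\Omega_R)$. Let $u_R>0$ be a corresponding eigenfunction.

We use the Harnack inequality~\cite{Trudinger} and the interior $C^{1,\vartheta}$ estimate~\cite{Tolksdorf} in the following form. If $u>0$ solves $-\Delta_pu=qu^{p-1}$ on $B(P,1)$ and $|q|\le C_0$, then
\begin{equation}\label{eq:reg}
 \|\nabla\ln u\|_{C^\vartheta(B(P,1/2))}\le C .
\end{equation}
The constants do not depend on $u$ or $P$, because \eqref{eq:AH} gives uniform $C^1$ bounds for $g$ in rescaled charts. If $q$ is smooth, then $u$ is smooth where $\nabla u\ne0$. By \eqref{eq:reg}, once the $u_R$ are normalized at $o$, every sequence of radii tending to infinity has a subsequence along which $u_R$ converges in $C^1_{\rm loc}$ to a positive solution of $-\Delta_pu=\lambda_0u^{p-1}$.

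For tangent vectors $\xi$ and $W$, put
\begin{equation}\label{eq:B}
 \B(\xi,W)=|W+\xi|^p-|W|^p-p|W|^{p-2}\langle W,\xi\rangle
 \asymp(|W|+|\xi|)^{p-2}|\xi|^2 .
\end{equation}
Let $V=|W|^{p-2}W$ be a vector field and let $u\ge0$. Expanding $\B$ and applying the divergence theorem on a domain $D$ gives the Picone identity (compare \cite{AH})
\begin{equation}\label{eq:picone}
\begin{aligned}
 \E_\lambda(u;D)+\int_{\partial D}\langle V,\nu\rangle u^p
 ={}&\int_D\B(-\nabla u-uW,uW)\\
 &+\int_D\big(\dive V-(p-1)|V|^{p'}-\lambda\big)u^p .
\end{aligned}
\end{equation}
We use two kinds of fields. If $\phi>0$ solves $-\Delta_p\phi=q\phi^{p-1}$, then $W_\phi=-\nabla\ln\phi$ gives a continuous field $V_\phi$ with $\dive V_\phi-(p-1)|V_\phi|^{p'}=q$ weakly. If $V=z(t,y)\nabla t$ with $z\ge0$, then
\begin{equation}\label{eq:radial}
 \dive V-(p-1)|V|^{p'}-\Lambda=\partial_tz-\Phi(z)+(H-n)z .
\end{equation}

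The integral $L$ below and the substitution used to evaluate it come from \cite[Section 3]{Jin}.

\begin{lemma}\label{lem:time}
For $\delta>0$, let
\[
 L(\delta)=\int_0^\infty\frac{dz}{\delta+\Phi(z)},\qquad
 L_+(\delta)=\int_{z_0}^\infty\frac{dz}{\delta+\Phi(z)},\qquad
 D=\frac\pi2\sqrt{\frac{c_p}\delta}.
\]
There are constants $\tau$ and $\tau_+$ such that, as $\delta\downarrow0$,
\[
 L(\delta)=2D+\tau+o(1),\qquad
 L_+(\delta)=D+\frac{2(p-2)}{3n}\ln D+\tau_++o(1).
\]
\end{lemma}

\begin{proof}
We have $\Phi(z_0+\zeta)=\zeta^2/c_p+e_3\zeta^3+O(\zeta^4)$ with $e_3=\frac{p(2-p)}{6(p-1)^2}(\frac np)^{3-2p}$. In the coordinate $s=\operatorname{sgn}(z-z_0)\sqrt{\Phi(z)}$ near $z_0$,
\[
 \frac{dz}{ds}=\sqrt{c_p}-e_3c_p^2s+O(s^2)=\sqrt{c_p}+\frac{2(p-2)}{3n}s+O(s^2).
\]
Fix a small $s_0>0$. The contributions of the $O(s^2)$ term and of the region $|s|>s_0$ have finite limits, by dominated convergence. Furthermore,
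\[
 \int_0^{s_0}\frac{ds}{\delta+s^2}=\frac\pi{2\sqrt\delta}-\frac1{s_0}+o(1),\qquad
 \int_0^{s_0}\frac{s\,ds}{\delta+s^2}=\ln\frac{s_0}{\sqrt\delta}+o(1).
\]
The odd term cancels in $L$ and survives in $L_+$.
\end{proof}

By this lemma, parts (ii) and (iii) of Theorem~\ref{thm:balls} follow respectively from
\begin{equation}\label{eq:goal}
 L_+(\lambda_R-\Lambda)=R-\ac+o(1),\qquad L(\lambda_R-\Lambda)=R-\as+o(1).
\end{equation}

\subsection{A positive function and its boundary behavior}

For $0\le\chi\in C_c^\infty(X)$ with $\chi\not\equiv0$, let $\sigma=\sigma(\chi)\ge0$ be the largest constant such that $\E_{\lambda_0}(u)\ge\sigma\int\chi|u|^p$ on $C_c^\infty(X)$. The construction in the next lemma follows \cite{PT}. Two-sided bounds like those of Step~1 are known for the Euclidean Hardy problem \cite{LP}, and Step~2 is modeled on the proof of boundary Harnack inequalities.

\begin{lemma}\label{lem:phi}
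There is a positive $C^1$ solution of $-\Delta_p\phi=(\lambda_0+\sigma\chi)\phi^{p-1}$ on $X$ such that
\begin{equation}\label{eq:phi}
 \phi=e^{-\alpha t}\big(b(y)+O(e^{-\epsilon t})\big),\qquad
 |W_\phi-\alpha\nabla t|=O(e^{-\epsilon t}),
\end{equation}
for some $\epsilon\in(0,1)$ and some positive $b\in C^0(M)$.
\end{lemma}

\begin{proof}
Since $\lambda_{1,p}(X_j)>\lambda_0$, the functional $\E_{\lambda_0}$ is coercive on $W_0^{1,p}(X_j)$. Minimizing it under the constraint $\int\chi|u|^p=1$ gives positive Dirichlet solutions of $-\Delta_p\phi_j=(\lambda_0+\sigma_j\chi)\phi_j^{p-1}$, with $\sigma_j\downarrow\sigma$. Rescale so that $\phi_j(o)=1$. By \eqref{eq:reg}, a subsequence converges in $C^1_{\rm loc}$ to a positive solution $\phi$.

For a function $\psi$ on the collar, put $W=\alpha\nabla t-\nabla\psi$ and
\[
 \N[\psi]=\lambda_0+(p-1)|W|^p-\dive(|W|^{p-2}W).
\]
For large $t$, the function $v=\ln\phi+\alpha t$ solves $\N[v]=0$, and so does $v_j=\ln\phi_j+\alpha t$. If $|\nabla\psi|\le\alpha/2$, then Taylor expansion and the equation for $\alpha$ give
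\begin{equation}\label{eq:N}
 \N[\psi]=\alpha^{p-2}\big((p-1)(\psi_{tt}-\gamma\psi_t)+x^2\Delta_{h_x}\psi\big)
 +O\big(x+|\nabla\psi|^2+|\nabla^2\psi|^2\big).
\end{equation}
Suppose that $\psi\in C^2$, $W\ne0$ and $\N[\psi]>0$. Then $v-\psi$ has no local minimum. Indeed, at such a point $\nabla\phi\ne0$, so $v$ is $C^2$ nearby, and ellipticity would give $\N[v]\ge\N[\psi]$. In the same way, $\N[\psi]<0$ excludes a local maximum. Both statements also hold for $v_j$.

\emph{Step 1: $v$ is bounded.} By \eqref{eq:N}, $\N[-e^{-t/2}]<0$ for $t\ge T$, if $T$ is large. The function $v_j+e^{-t/2}$ tends to $-\infty$ at $\Sigma_j$, so its maximum over $\{t\ge T\}$ is attained on $\Sigma_T$. Hence $v\le C$.

For the lower bound take $\psi=e^{-t/2}+A_0\ln(1-t/S)$ on $\{T\le t<S\}$. Then $W=w\nabla t$ with $w=\alpha+\frac12e^{-t/2}+\frac{A_0}{S-t}$. The function $\lambda_0+(p-1)w^p-nw^{p-1}$ of $w$ vanishes at $\alpha$ and has derivative at least $p(p-1)w^{p-2}(w-\alpha)$. It is therefore at least $cw^{p-2}(w-\alpha)^2$, and
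\[
 w^{2-p}\N[\psi]\ge\frac{cA_0^2-(p-1)A_0}{(S-t)^2}+\frac{p-1}4e^{-t/2}
 -Ce^{-t}\Big(1+\frac{A_0}{S-t}\Big).
\]
If we fix first $A_0$ and then $T$ large, this is positive for every $S$. So $v-\psi$ attains its minimum on $\Sigma_T$. Letting $S\to\infty$ gives $v\ge-C$.

\emph{Step 2: decay of the oscillation.} Subtract $\N[0]=O(x)$ from $\N[v]=0$. This gives a linear equation
\begin{equation}\label{eq:lin}
 \dive(\mathbf A\nabla v)+\langle\mathbf b,\nabla v\rangle=O(x).
\end{equation}
The field $\mathbf b$ is bounded, by \eqref{eq:reg}. The eigenvalues of $\mathbf A$ are comparable to $\int_0^1|\alpha\nabla t-s\nabla v|^{p-2}ds$, which is comparable to $1$ because $\nabla v$ is bounded and $p>1$.

In coordinates centered at any point of $M$, let $Q_\rho=\{x<\rho,\ |y|<\rho\}$, and let $\omega(\rho)$ be the oscillation of $v$ on $Q_\rho$. We claim that there are $\theta,c\in(0,1)$ such that, for small $\rho$,
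\begin{equation}\label{eq:osc}
 \omega(\theta\rho)\le\max\{(1-c)\omega(\rho),\rho^{1/2}\}.
\end{equation}
Assume that $\omega=\omega(\rho)\ge\rho^{1/2}$, and put $m=\inf_{Q_\rho}v$. Suppose first that $v\ge m+\omega/2$ at the point $x=\rho/2$, $y=0$. Apply the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} to \eqref{eq:lin}. For fixed $\theta\le\frac1{64}$ and small $\rho$, it gives
\[
 v\ge m+A\quad\text{on }\{x=\theta\rho,\ |y|\le\rho/2\},\qquad A=c_\theta\,\omega .
\]
Since $v$ is bounded, we may decrease $c_\theta$ so that $A\le1$. For small $\rho$ we also have $A\ge\rho$. On $D=\{x<\theta\rho,\ |y|<\rho/2\}$, consider
\[
 \psi=m+A\Big(\frac18-\frac{|y|^2}{\rho^2}+\varrho^{1/2}\Big)-\varepsilon\ln t,\qquad \varrho=\frac x\rho .
\]
Here $|\nabla\psi|+|\nabla^2\psi|\le C(A\varrho^{1/2}+\varepsilon/t)$, $x^2\Delta_{h_x}\psi=O(A\varrho)$ and $x\le A\varrho$. Thus \eqref{eq:N} yields
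\[
 \N[\psi]\ge c(A\varrho^{1/2}+\varepsilon t^{-2})-C(A\varrho+\varepsilon^2t^{-2}),
\]
with constants independent of $\theta$. Fix $\theta$ so small that this is positive on $D$ for all small $\varepsilon>0$. On the faces $x=\theta\rho$ and $|y|=\rho/2$ we have $\psi\le v$, and $v-\psi\to+\infty$ as $x\to0$. Hence $v\ge\psi$ in $D$. Letting $\varepsilon\to0$ gives $v\ge m+A/16$ on $Q_{\theta\rho}$.

If instead $v<m+\omega/2$ at the chosen point, apply the Harnack inequality to $m+\omega-v$ and use the upper barrier $2m+\omega-\psi$. The error terms in \eqref{eq:N} were estimated in absolute value, so the computation is the same. This proves \eqref{eq:osc}.

Iteration gives $\omega(\rho)\le C\rho^\epsilon$, uniformly in the center. So $v$ extends continuously to $x=0$, with a boundary value that we call $\ln b$, and its oscillation on unit balls is $O(x^\epsilon)$. Interpolation with \eqref{eq:reg} gives $|\nabla v|=O(x^\epsilon)$ after decreasing $\epsilon$.
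\end{proof}

\begin{lemma}\label{lem:alt}
If $X$ is $p$-subcritical, then $\sigma(\chi)>0$ for every $\chi$. Otherwise $\sigma(\chi)=0$ for every $\chi$, and $\phi$ is the only positive solution of $-\Delta_pu=\lambda_0u^{p-1}$ up to scale.
\end{lemma}

\begin{proof}
Suppose that $\sigma(\chi)=0$ for one $\chi$. By \eqref{eq:picone}, for compactly supported $\eta\ge0$,
\begin{equation}\label{eq:gs}
 \E_{\lambda_0}(\phi\eta)=\int_X\phi^p\,\B(-\nabla\eta,\eta W_\phi).
\end{equation}
Let $\eta_k$ equal $1$ on $X_k$ and decrease linearly in $t$ to $0$ at $\Sigma_{2k}$. Since $\phi^pJ\le C$, we get $\E_{\lambda_0}(\phi\eta_k)\le Ck(k^{-2}+k^{-p})\to0$. Hence $\sigma$ vanishes for every $\chi$. If $\tilde\phi$ is another positive solution, apply \eqref{eq:picone} with $V_{\tilde\phi}$ to $\phi\eta_k$ and let $k\to\infty$. This gives $W_\phi=W_{\tilde\phi}$.

It remains to show that $\sigma=0$ when $\lambda_0<\Lambda$. In that case, \eqref{eq:picone} with a field equal to $z_0\nabla t$ near infinity gives $\E_{\lambda_0}(u)\ge c\int_X|u|^p-C\int_{X_T}|u|^p$. If $\sigma(\chi)>0$ for some $\chi\ge1_{X_T}$, a convex combination of the two inequalities gives $\E_{\lambda_0}(u)\ge c'\int_X|u|^p$. This contradicts the definition of $\lambda_0$.
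\end{proof}

In the supercritical and critical cases we normalize $u_R(o)=\phi(o)$. By uniqueness,
\begin{equation}\label{eq:conv}
 \eta_R:=u_R/\phi\longrightarrow1\quad\text{locally uniformly}.
\end{equation}

We next reduce \eqref{eq:gs} to one dimension. If $|W_0|=\alpha$ and $|W-W_0|\le\alpha/4$, then
\[
 |\B(\xi,W)-\B(\xi,W_0)|\le C|W-W_0|\,\B(\xi,W_0).
\]
For $|\xi|\le\alpha/4$ this follows from Taylor's formula. For $|\xi|\ge\alpha/4$, the left side is at most $C|W-W_0||\xi|^p$, while $\B(\xi,W_0)\ge c|\xi|^p$. Put $\B_0(\eta)=\B(-\nabla\eta,\alpha\eta\nabla t)$. Homogeneity and \eqref{eq:phi} give, uniformly in $\eta\ge0$,
\begin{equation}\label{eq:freeze}
\begin{aligned}
 \phi^p\B(-\nabla\eta,\eta W_\phi)J&=(1+O(e^{-\epsilon t}))\,b^pe^{-\gamma t}\B_0(\eta),\\
 \phi^pJ&=(1+O(e^{-\epsilon t}))\,b^pe^{-\gamma t}.
\end{aligned}
\end{equation}
For $\zeta\ge0$, let $z=\alpha^{p-1}+\zeta$ and $\Psi(\zeta)=(p-1)z^{p'}-p\alpha z+\alpha^p$. The function $\Psi$ is convex and increasing, with $\Psi(0)=\Psi'(0)=0$, and
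\begin{equation}\label{eq:Psi}
 \lambda_0-nz+(p-1)z^{p'}=\gamma\zeta+\Psi(\zeta).
\end{equation}
Young's inequality $|\alpha\eta-\eta_t|^p\ge pz\eta^{p-1}(\alpha\eta-\eta_t)-(p-1)z^{p'}\eta^p$ gives
\begin{equation}\label{eq:young}
 \B_0(\eta)\ge-\zeta\,\partial_t(\eta^p)-\Psi(\zeta)\eta^p .
\end{equation}
Equality holds when $\nabla^\top\eta=0$ and $\partial_t(\eta^p)=-\Psi'(\zeta)\eta^p$.

\subsection{The supercritical case}

\begin{proof}[Proof of Theorem~\ref{thm:balls}\textup{(i)}]
Since $\lambda_0<\Lambda$, we have $\alpha>n/p$ and $\gamma>0$. Let $\zeta(s)$, $s<0$, be the positive solution of $\zeta'=\gamma\zeta+\Psi(\zeta)$ that blows up at $s=0$. Since $\Psi(\zeta)=O(\zeta^2)$ near $0$, the limit \eqref{eq:K} exists and is positive. By \eqref{eq:Psi}, $\zeta(s)\sim\K e^{\gamma s}$ as $s\to-\infty$. With $\zeta$ evaluated at $s=t+\beta-R$, inequality \eqref{eq:young} reads
\begin{equation}\label{eq:cal1}
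 e^{-\gamma t}\B_0(\eta)\ge-\partial_t\big(e^{-\gamma t}\zeta\eta^p\big).
\end{equation}

\emph{The upper bound.} The function $E(s)=e^{\gamma s}/\zeta'(s)$ satisfies $E'=-\Psi'(\zeta)E$. Since $\zeta'\asymp\zeta^{p'}$ near $s=0$, the function $E^{1/p}$ is Lipschitz there, and $E$ and $\zeta E$ tend to $0$. Fix $S>0$. Let $\eta=(E(s)/E(-S))^{1/p}$ for $-S\le s<0$, and let $\eta=1$ on the rest of $\Omega_R$. Then $|\nabla^\top\eta|=O(e^{-R})$, and apart from this tangential term \eqref{eq:cal1} is an equality on $\{-S<s<0\}$. By \eqref{eq:gs} and \eqref{eq:freeze},
\[
 e^{\gamma R}\E_{\lambda_0}(\phi\eta)\longrightarrow
 e^{\gamma S}\zeta(-S)\int_Mb^pe^{\gamma\beta},\qquad
 \int_X\phi^p\eta^p\longrightarrow\int_X\phi^p
\]
as $R\to\infty$. Letting $S\to\infty$ gives the upper bound.

\emph{The lower bound.} We first show that $\int u_R^p\to\int\phi^p$. The equation for $u_R$ and \eqref{eq:reg} give
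\[
 \E_{\lambda_R}(u_R;\Omega_R\setminus X_T)=-\E_{\lambda_R}(u_R;X_T)\le C\int_{\Sigma_T}u_R^p .
\]
Applying \eqref{eq:picone} on $\Omega_R\setminus X_T$ with $V=z_0\nabla t$, we obtain
\[
 (\Lambda-\lambda_R-Ce^{-T})\int_{\Omega_R\setminus X_T}u_R^p\le C\int_{\Sigma_T}u_R^p .
\]
As $R\to\infty$, the right side tends to $C\int_{\Sigma_T}\phi^p=O(e^{-\gamma T})$. Together with \eqref{eq:conv}, this proves the convergence of the norms.

Now integrate \eqref{eq:cal1} along the rays, first for $\eta$ compactly supported in $\Omega_R$ and then by density. With \eqref{eq:gs} and \eqref{eq:freeze}, this gives
\[
 (\lambda_R-\lambda_0)\int_Xu_R^p\ge(1-Ce^{-\epsilon T})
 \int_Mb^pe^{-\gamma T}\zeta(T+\beta-R)\,\eta_R(T,y)^p .
\]
Multiply by $e^{\gamma R}$, let $R\to\infty$ using \eqref{eq:conv}, and then let $T\to\infty$.
\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem~\ref{thm:balls}\textup{(ii)}]
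Now $\gamma=0$ and $\Psi(\zeta)=\Phi(z_0+\zeta)$. By \eqref{eq:freeze}, the limit \eqref{eq:ac} exists. Fix $a\in\mathbb R$ and define $\delta=\delta(R)$ by $L_+(\delta)=R-a$, so that $\delta\to0$. Let
\[
 \zeta_\delta'=\delta+\Psi(\zeta_\delta),\qquad\zeta_\delta(0)=0,\qquad
 \zeta(t,y)=\zeta_\delta(t+\beta-a).
\]
Then $\zeta$ blows up exactly on $\partial\Omega_R$. We have $\zeta_\delta(s)\ge\delta s$ for $s\ge0$, and $\zeta_\delta(s)/\delta\to s$ locally uniformly. We show that, for large $R$, $\lambda_R>\Lambda+\delta$ if $a<\ac$, and $\lambda_R<\Lambda+\delta$ if $a>\ac$. Since $L_+$ is decreasing, this gives the first formula in \eqref{eq:goal}.

\emph{The lower bound.} Let $C$ be the constant in \eqref{eq:freeze}, and put
\[
 k=1-Ce^{-\epsilon t},\qquad\hat\zeta=\zeta-4C\epsilon^{-1}\delta e^{-\epsilon t}.
\]
For $t\ge T$, with $T$ large and independent of $R$, we have $k\ge\frac12$ and $0\le\hat\zeta\le\zeta$. Hence $\hat\zeta_t-\Psi(\hat\zeta)\ge\delta(1+4Ce^{-\epsilon t})$. Since $k_t\ge0$, inequality \eqref{eq:young} with $\hat\zeta$ gives
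\[
 k\B_0(\eta)-\delta(1+Ce^{-\epsilon t})\eta^p\ge-\partial_t(k\hat\zeta\eta^p).
\]
Integrating as before, we find
\[
 \E_{\Lambda+\delta}(u_R)\ge\int_Mb^p\,(k\hat\zeta\eta_R^p)\big|_{t=T}-\delta\int_{X_T}u_R^p .
\]
Divide by $\delta$ and let $R\to\infty$. By \eqref{eq:conv}, the right side tends to
\begin{equation}\label{eq:critlim}
 \int_M(T+\beta-a)b^p-\int_{X_T}\phi^p+O(Te^{-\epsilon T}).
\end{equation}
As $T\to\infty$, this tends to $(\ac-a)\int_Mb^p$. So $\E_{\Lambda+\delta}(u_R)>0$ for large $R$ if $a<\ac$.

\emph{The upper bound.} Let $\eta=1$ on $X_T$, and let $\eta^p=\zeta_t(T,y)/\zeta_t(t,y)$ on $\Omega_R\setminus X_T$. Then $\eta\le1$ and $\partial_t(\eta^p)=-\Psi'(\zeta)\eta^p$. As in the preceding proof, $\eta$ is Lipschitz, and $\eta$ and $\zeta\eta^p$ vanish on $\partial\Omega_R$. Moreover,
\[
 d_y\ln\eta^p=-\big(\Psi'(\zeta(t,y))-\Psi'(\zeta(T,y))\big)\,d\beta,
\]
so $|\nabla^\top\eta|\le Cx|\eta_t|$. Since $\eta_t\le0$, the tangential derivative adds at most $Cx^2(\eta+|\eta_t|)^{p-2}\eta_t^2$ to $\B_0(\eta)$. By \eqref{eq:B} and the equality case of \eqref{eq:young},
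\[
 \B_0(\eta)=(1+O(x^2))\big(-\partial_t(\zeta\eta^p)+\delta\eta^p\big).
\]
The errors here and in \eqref{eq:freeze} are bounded, on each ray, by a multiple of
\[
 \int_T^{R-\beta}e^{-\epsilon t}\big(-\partial_t(\zeta\eta^p)+2\delta\eta^p\big)\,dt
 \le e^{-\epsilon T}\big(\zeta(T,y)+2\delta/\epsilon\big),
\]
where we integrated by parts. Therefore $\limsup_{R\to\infty}\delta^{-1}\E_{\Lambda+\delta}(\phi\eta)$ is at most an expression of the form \eqref{eq:critlim}. It is negative for large $T$ if $a>\ac$.
\end{proof}

\subsection{The subcritical case}

For $0\le\delta\le1$, let $Z_\delta'=\delta+\Phi(Z_\delta)$ with $Z_\delta(0)=0$, and put $U_\delta(s)=(e^{-ns}/Z_\delta'(s))^{1/p}$. Thus $Z_0=Z$ and $U_0=U$. If $\delta>0$, then $Z_\delta$ blows up at $s=L(\delta)$, where $U_\delta$ and $Z_\delta U_\delta^p$ vanish. Differentiation gives
\[
 U_\delta'=-Z_\delta^{1/(p-1)}U_\delta .
\]
Since $\Phi$ has a nondegenerate double zero at $z_0$,
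\begin{equation}\label{eq:Z}
 z_0-Z\asymp(1+s)^{-1},\qquad Z'\asymp(1+s)^{-2},\qquad
 \frac{Z(s+c)-Z(s)}{Z'(s)}\longrightarrow c\quad(s\to\infty),
\end{equation}
locally uniformly in $c$. We also have, uniformly in $\delta$,
\begin{equation}\label{eq:Zd}
 1+Z_\delta^{p'}\le C(1+s)^2Z_\delta' .
\end{equation}
Indeed, while $Z_\delta\le2z_0$, the inequality $|\Phi'|\le C\sqrt\Phi$ shows that $(Z_\delta')^{-1/2}$ has bounded derivative. For $z\ge2z_0$ one has $\Phi(z)\ge c(1+z^{p'})$.

Suppose that $V=z\nabla t$ and $u_t=-z^{1/(p-1)}u$. Then the $\B$-term in \eqref{eq:picone} equals $|\nabla u|^p-|u_t|^p$. In particular, if $u=fU$ for $t\ge T$, then \eqref{eq:picone} and \eqref{eq:radial} give
\begin{equation}\label{eq:Rtail}
 \RR(u)=\E_\Lambda(u;X_T)+Z(T)\int_{\Sigma_T}u^p
 +\int_{\{t>T\}}\big(|\nabla u|^p-|u_t|^p+(H-n)Zu^p\big).
\end{equation}
The last integral converges, since $u^pJ=O(t^2)$ and the integrand is $O(x)u^p$. So $\RR$ is well defined.

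\begin{proof}[Proof of Theorem~\ref{thm:balls}\textup{(iii)}]
Given $a\in\mathbb R$, define $\delta=\delta(R)$ by $L(\delta)=R-a$. Call $a$ an \emph{upper value} if $\lambda_R\le\Lambda+\delta(R)$ along some sequence $R\to\infty$. We prove three statements.
\begin{enumerate}
\item[(a)] If $a>\as$, then $\lambda_R<\Lambda+\delta(R)$ for all large $R$.
\item[(b)] The upper values are bounded below.
\item[(c)] Every upper value is at least $\as$.
\end{enumerate}
By (a) and (b), $\as$ is finite. Then (a) and (c) give the second formula in \eqref{eq:goal}.

\emph{Proof of \textup{(a)}.} Choose an admissible $u$ with $\RR(u)+\int_M(\beta-a)f^p<0$, and let $T$ be large. Put $s=t+\beta-a$. Define $\tilde u=u$ on $X_T$, and
\[
 \tilde u=u(T,y)\,\frac{U_\delta(s)}{U_\delta(T+\beta-a)}\qquad\text{on }\Omega_R\setminus X_T .
\]
Then $\tilde u\in W_0^{1,p}(\Omega_R)$. For $R$ large in terms of $T$, we have on $\Omega_R\setminus X_T$
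\[
 \tilde u^pJ\le C/Z_\delta'(s),\qquad
 |\nabla^\top\tilde u|\le Cx\big(1+Z_\delta(s)^{1/(p-1)}\big)\tilde u,
\]
with $C$ independent of $T$ and $R$. Apply \eqref{eq:picone} there with $V=Z_\delta(s)\nabla t$ and $\lambda=\Lambda+\delta$. There is no boundary term on $\partial\Omega_R$. The integrands on the right are at most $Cx(1+Z_\delta^{p'})\tilde u^p$, so by \eqref{eq:Zd} they contribute $O(T^2e^{-T})$. Hence
\[
 \limsup_{R\to\infty}\E_{\Lambda+\delta}(\tilde u)\le
 \E_\Lambda(u;X_T)+\int_{\Sigma_T}Z(T+\beta-a)u^p+CT^2e^{-T}.
\]
On $\Sigma_T$ we have $u^pJ=(1+O(x))f^p/Z'(T)$. By \eqref{eq:Z}, the right side tends to $\RR(u)+\int_M(\beta-a)f^p<0$ as $T\to\infty$. This proves (a).

\emph{A limiting solution.} Let $a$ be an upper value. Now put $s=t+\beta-a-e^{-t/2}$. By \eqref{eq:radial} and \eqref{eq:Zd}, the field $V=Z_\delta(s)\nabla t$ satisfies
\begin{equation}\label{eq:super}
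 \dive V-(p-1)|V|^{p'}-\Lambda-\delta=\tfrac12e^{-t/2}Z_\delta'(s)+(H-n)Z_\delta(s)\ge0
\end{equation}
for $t\ge T_a$. Here $T_a$ is independent of $\delta\in[0,1]$, and one may take $T_a=\sqrt{-a}$ if $a$ is sufficiently negative. The field is bounded on $\Omega_R\setminus X_{T_a}$. Along the given sequence of radii, \eqref{eq:picone} yields, for $T\ge T_a$,
\[
 0\ge\E_{\Lambda+\delta}(u_R)\ge\E_{\Lambda+\delta}(u_R;X_T)+\int_{\Sigma_T}Z_\delta(s)u_R^p .
\]
Normalize $u_R(o)=1$ and pass to a subsequence. We obtain a positive solution of $-\Delta_pu=\Lambda u^{p-1}$ with $u(o)=1$ and
\begin{equation}\label{eq:F}
 F(T):=\E_\Lambda(u;X_T)+\int_{\Sigma_T}Z(s)u^p\le0\qquad(T\ge T_a).
\end{equation}

\emph{Proof of \textup{(b)}.} Fix $\chi$, and let $\phi$ be given by Lemma~\ref{lem:phi}. By Lemma~\ref{lem:alt}, $\sigma>0$. Put $N(T)=\int_{\Sigma_T}u^p$, and fix $t_1$ so large that $|W_\phi|\asymp1$ for $t\ge t_1$. By \eqref{eq:reg}, $\nabla\ln u$ is bounded, and $u\asymp1$ on each compact set, with constants independent of $u$. Also $\phi^pJ\asymp1$. Thus \eqref{eq:picone} with $V_\phi$, together with \eqref{eq:B}, gives
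\begin{align*}
 \E_\Lambda(u;X_T)+\int_{\Sigma_T}\langle V_\phi,\nabla t\rangle u^p
 &\ge c+c\int_{t_1}^T\!\int_M\big|\partial_t(u/\phi)^{p/2}\big|^2\\
 &\ge c'\big(1+N(T)/T\big)
\end{align*}
for large $T$. The second inequality is the Cauchy--Schwarz inequality along the rays. Subtract \eqref{eq:F} and use \eqref{eq:phi} and \eqref{eq:Z}. This gives
\begin{equation}\label{eq:trace}
 1+\frac{N(T)}T\le C\Big(e^{-\epsilon T}+\frac1{T-a+\min\beta}\Big)N(T),
\end{equation}
with $C$ independent of $a$ and $T$. If $a$ is sufficiently negative, \eqref{eq:trace} fails at $T=\sqrt{-a}$. This proves (b). For fixed $a$, it also gives $N(T)\ge cT$ for large $T$.

\emph{Proof of \textup{(c)}.} From now on, constants may depend on $a$. Let
\[
 G(t)=\int_{\Sigma_t}u^p\,\big|\nabla\ln u+Z(s)^{1/(p-1)}\nabla t\big|^2 .
\]
By \eqref{eq:picone}, \eqref{eq:B} and \eqref{eq:super} with $\delta=0$, we have $F(T')-F(T)\ge c\int_T^{T'}G$ for large $T<T'$. Since $F\le0$, the function $G$ is integrable at infinity.

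Put $f_t=u(t,\cdot)/U(t)$ and $\Theta(t)=\int_Mf_t^p$. Then $\Theta(t)\asymp t^{-2}N(t)\ge c/t$. We improve this to a positive lower bound. Since
\[
 \partial_t\ln f_t=\partial_t\ln u+Z(s)^{1/(p-1)}+O(t^{-2}),
\]
the Cauchy--Schwarz inequality gives $|(\Theta^{1/2})'|\le Ct^{-1}G^{1/2}+Ct^{-2}\Theta^{1/2}$. By Gronwall's inequality, for all $T'>T$,
\[
 \Theta(T')^{1/2}\ge c\,\Theta(T)^{1/2}-C\int_T^\infty t^{-1}G^{1/2}\,dt
 \ge T^{-1/2}\Big(c'-C\Big(\int_T^\infty G\Big)^{1/2}\Big).
\]
Fixing $T$ large, we conclude that $\liminf_{t\to\infty}\Theta(t)>0$.

Choose $T_k\to\infty$ with $G(T_k)\to0$. Let $w_k$ be the admissible function equal to $u$ on $X_{T_k}$ and to $f_{T_k}U$ outside. For $t>T_k$ we have $|\partial_t\ln w_k|\asymp1$ and
\begin{gather*}
 |\nabla^\top\ln w_k|(t,y)\le Ce^{T_k-t}|\nabla^\top\ln u|(T_k,y)\le C,\\
 (w_k^pJ)(t,y)\le C(t/T_k)^2(u^pJ)(T_k,y).
\end{gather*}
Hence $|\nabla w_k|^p-|\partial_tw_k|^p\le Cw_k^p|\nabla^\top\ln w_k|^2$. The last integral in \eqref{eq:Rtail}, for $w_k$ and $T=T_k$, is therefore at most $CG(T_k)+CT_k^2e^{-T_k}\Theta(T_k)$. On the other hand, \eqref{eq:Z} gives
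\[
 F(T_k)=\E_\Lambda(u;X_{T_k})+Z(T_k)N(T_k)+\int_M(\beta-a+o(1))f_{T_k}^p .
\]
Since $F(T_k)\le0$, we obtain
\[
 \RR(w_k)+\int_M(\beta-a)f_{T_k}^p\le o(1)\big(1+\Theta(T_k)\big).
\]
Dividing by $\Theta(T_k)\ge c$ and letting $k\to\infty$ gives $\as\le a$.
\end{proof}

\section{The critical exponent and rigidity}\label{sec:exponent}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
For $s\ge0$, let
\[
 G_p(s)=\frac1p+\frac{s^{p'}}{p'}=1+\int_1^sv^{1/(p-1)}\,dv,\qquad G_\infty(s)=s .
\]
For $s\ne1$, this is strictly decreasing in $p$. If $s$ is bounded and $p,q\in(1,\infty]$ stay away from $1$, then
\begin{equation}\label{eq:Gp}
 |G_p(s)-G_q(s)|\le C\Big|\frac1{p-1}-\frac1{q-1}\Big|(s-1)^2 .
\end{equation}
Identity \eqref{eq:picone} with $V=z_0\Xi$ gives, for compactly supported $u$,
\begin{equation}\label{eq:Xi}
 \E_\Lambda(u)\ge z_0\int_X\big(\dive\Xi-nG_p(|\Xi|)\big)|u|^p .
\end{equation}
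Let $I$ be the set of $p>1$ for which $\lambda_{1,p}(X)=(n/p)^p$.

\emph{Step 1: if $p\in I$ and $q>p$, then $X$ is $q$-subcritical.} With $\phi$ as in Lemma~\ref{lem:phi}, the field $\Xi_p=V_\phi/z_0$ satisfies
\[
 \dive\Xi_p=nG_p(|\Xi_p|)+\sigma\chi/z_0 .
\]
Hence $\dive\Xi_p-nG_q(|\Xi_p|)$ is continuous and nonnegative. It is positive at a maximum point of $\phi$, where $\Xi_p=0$. Now apply \eqref{eq:Xi} with exponent $q$.

\emph{Step 2: if $X$ is $p$-subcritical, then $I$ contains a neighborhood of $p$.} Let $\Xi_0$ be a $C^1$ field equal to $(1-t^{-2})\nabla t$ near infinity. For each $p\in(1,\infty]$ there is $T$ such that
\begin{equation}\label{eq:Xi0}
 \dive\Xi_0-nG_p(|\Xi_0|)=2t^{-3}+O(t^{-4})\ge t^{-3}\qquad(t\ge T).
\end{equation}
Take $\chi\ge1_{X_T}$, so that $\sigma>0$ by Lemma~\ref{lem:alt}. Put $\Xi=(1-\varepsilon)\Xi_p+\varepsilon\Xi_0$ with $\varepsilon>0$ small. By convexity, $\dive\Xi-nG_p(|\Xi|)$ is at least $c>0$ on $X_T$ and at least $\varepsilon t^{-3}$ outside. By \eqref{eq:phi}, $(|\Xi|-1)^2=O(t^{-4})$. So \eqref{eq:Gp} gives $\dive\Xi\ge nG_q(|\Xi|)$ on $X$ for all $q$ near $p$, and \eqref{eq:Xi} applies.

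\emph{Step 3: $I$ contains all large $p$.} Take $T$ as in \eqref{eq:Xi0} for $p=\infty$. Choose a smooth $w$ with $\Delta w=1$ near $\overline{X_T}$. Let $\Xi=\varepsilon e^{n^2w}\nabla w$ on $X_T$ and $\Xi=\Xi_0$ outside. On $X_T$,
\[
 \dive\Xi-n|\Xi|=\varepsilon e^{n^2w}\big(1+n^2|\nabla w|^2-n|\nabla w|\big)
 \ge\tfrac34\varepsilon e^{n^2w}.
\]
For small $\varepsilon$, the normal component of $\Xi$ jumps upward across $\Sigma_T$, which adds a nonnegative term to the right side of \eqref{eq:Xi}. By \eqref{eq:Gp} with $q=\infty$, we have $\dive\Xi\ge nG_p(|\Xi|)$ off $\Sigma_T$ for all large $p$.

\emph{Step 4.} Let $p_*=\inf I$, which is finite by Step~3. By Step~1, $X$ is $p$-subcritical for $p>p_*$, and by definition it is $p$-supercritical for $p<p_*$. The Rayleigh quotient of a fixed test function is continuous in $p$. Thus $p_*\in I$ if $p_*>1$, and Step~2 shows that $X$ is then $p_*$-critical.

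Let $\operatorname{Ch}(X)=\inf\int|\nabla u|/\int|u|$, taken over $0\ne u\in C_c^\infty(X)$, be the Cheeger constant. If $p_*=1$, then letting $p\downarrow1$ gives $\operatorname{Ch}(X)\ge n$. Conversely, if $\operatorname{Ch}(X)\ge n$, then $n\int|u|^p\le p\int|u|^{p-1}|\nabla u|$, and H\"older's inequality gives $p\in I$ for every $p>1$. The main theorem of \cite{HMR}, with its Corollary on the upper bound, says that a $C^{3,\vartheta}$ CCE manifold has $\operatorname{Ch}(X)\le n$, with equality if and only if $Y(M,[h])\ge0$. This completes the proof.
\end{proof}

The next proof is Cheng's transplantation argument~\cite{Cheng}, with the deficit retained.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $\varphi_R(r)$ be the radial first eigenfunction of $B^{\mathbb H^{n+1}}(R)$, with $\varphi_R(0)=1$ and eigenvalue $\bar\lambda_R>\Lambda$. The function $z_R=(-\varphi_R'/\varphi_R)^{p-1}\ge0$ satisfies
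\[
 z_R'\ge\Phi(z_R)-Ce^{-2r}z_R\qquad(r\ge1).
\]
By \eqref{eq:Z}, for a large fixed $T$ the function $Z(r-T+e^{-r/2}-e^{-T/2})$ satisfies the strict reverse inequality on $[T,\infty)$, and it vanishes at $T$. Hence $z_R\ge Z(r-T-1)$ for $r\ge T+1$. Integration gives $\varphi_R\le U(r-T-1)/U(0)$ there, so $\varphi_R^p\sinh^nr\le C(1+r)^2$.

Let $m(r)=|\partial B(o,r)|/(|\mathbb S^n|\sinh^nr)$. By the Bishop--Gromov theorem, $m\le1$ is nonincreasing. It is nonconstant on some interval $[r_1,r_2]\subset(0,\infty)$, because $X$ is not hyperbolic space. The function $k_R=\varphi_R|\varphi_R'|^{p-1}\sinh^nr$ is nonnegative, vanishes at $0$ and $R$, and satisfies
\[
 -k_R'=\big(|\varphi_R'|^p-\bar\lambda_R\varphi_R^p\big)\sinh^nr .
\]
As $R\to\infty$, it converges locally uniformly to a function that is positive on $(0,\infty)$. For $u=\varphi_R(\operatorname{dist}(o,\cdot))$, we therefore get
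\[
 \E_{\bar\lambda_R}(u)=-|\mathbb S^n|\int_0^Rm\,k_R'\,dr
 =|\mathbb S^n|\int_0^Rk_R\,dm\le-c,\qquad\int_Xu^p\le CR^3 .
\]
This proves the inequality. The last assertion follows from Theorem~\ref{thm:balls}(iii), since $\mathbb H^{n+1}$ has $p_*=1$.
\end{proof}

\section{Proof of the distance-layer characterization}\label{sec:layers}

Write $\beta=\beta_K$, $w=r-t$ and $\varepsilon=e^{-R}$. Norms and inner products of covectors on $M$ refer to $h$. The Einstein equation gives \cite[Lemma 4.2]{Jin}
\begin{equation}\label{eq:jets}
 h_x=h+O(x^2),\qquad H=n+O(x^2),\qquad
 J=e^{nt}\Big(1-\frac{R_h}{4(n-1)}x^2+O(x^3)\Big).
\end{equation}
We will use $r$ itself as a coordinate. Although $r$ is only Lipschitz, the Laplacian comparison theorem makes its tangential gradient converge strongly.

\begin{lemma}\label{lem:strong}
The following functions are bounded. After the translation $t\mapsto t-R$, they converge in measure on every slab $[-S,S]\times M$ as $R\to\infty$:
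\[
 d_yw\to d\beta,\qquad x^{-2}(1-\partial_tr)\to\tfrac12|d\beta|^2,\qquad
 x^{-2}(w-\beta)\to\tfrac14|d\beta|^2 .
\]
\end{lemma}

\begin{proof}
Boundedness is Lemma~\ref{lem:dist}. Since $\Ric=-ng$, we have $\Delta r\le n\coth r$ weakly outside $K$. By \eqref{eq:jets}, $\Delta w\le Cx^2$ near infinity. Test this inequality with
\[
 \zeta=\chi(t-R)\big(C_1\varepsilon^2-(w-\beta)\big),\qquad0\le\chi\in C_c^\infty(\mathbb R),
\]
where $C_1$ is so large that $\zeta\ge0$. The functions $\zeta$, $\zeta_t$ and $w_t$ are all $O(\varepsilon^2)$ on the support of $\chi(t-R)$. After division by $e^{nR}\varepsilon^2$, we obtain
\[
 \int_{\mathbb R}\!\int_M\chi(t-R)e^{(n-2)(t-R)}\langle d_yw,d_yw-d\beta\rangle\le C\varepsilon^2 .
\]
Since $w-\beta\to0$ uniformly and its gradient is bounded, $d_yw-d\beta\to0$ weakly. We may therefore subtract $d\beta$ from the first factor, at the cost of $o(1)$. This proves the first limit. The second follows from $|\nabla r|=1$. The third follows from the second, by dominated convergence in $w-\beta=\int_t^\infty(1-\partial_tr)\,dt'$.
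\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
\emph{Step 1: the quadratic form.} By Lemma~\ref{lem:dist}, the functions $s=r-R$ and $y$ are bi-Lipschitz coordinates that identify the layer with $(0,\ell)\times M$. In these coordinates $t=R+s-\beta-(w-\beta)$. Put $dm=e^{n(s-\beta)}\,ds\,dv_h$. By \eqref{eq:jets} and Lemma~\ref{lem:strong},
\[
 dv_g=\frac J{\partial_tr}\,ds\,dv_h=e^{nR}(1+x^2\omega_R)\,dm,\qquad
 x^2=\varepsilon^2e^{-2(s-\beta)}(1+O(\varepsilon^2)),
\]
where $\omega_R$ is bounded and converges in measure to
\[
 \omega=-\frac{R_h}{4(n-1)}+\Big(\frac12-\frac n4\Big)|d\beta|^2 .
\]
Let $d_yu$ denote the differential of $u$ at fixed $s$, while $d_yw$ is still taken at fixed $t$. Since $|\nabla r|=1$,
\[
 |\nabla u|^2=u_s^2+x^2\big(2u_s\langle d_yw,d_yu\rangle_{h_x}+|d_yu|_{h_x}^2\big).
\]
With $\lambda_\ell=\frac{n^2}4+\frac{\pi^2}{\ell^2}$, it follows that
\[
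 e^{-nR}\int\big(|\nabla u|^2-\lambda_\ell u^2\big)\,dv_g=q_0(u)+\varepsilon^2q_R(u),
\]
where $q_0(u)=\int(u_s^2-\lambda_\ell u^2)\,dm$ and
\begin{align*}
 q_R(u)={}&\int e^{-2(s-\beta)}\Big(\omega_R(u_s^2-\lambda_\ell u^2)
 +2u_s\langle d_yw,d_yu\rangle+|d_yu|^2\Big)\,dm\\
 &+O(\varepsilon^2)\|u\|_{H^1}^2 .
\end{align*}
Let $q_\infty$ be this integral with $\omega$ and $d\beta$ in place of $\omega_R$ and $d_yw$.

On $H_0^1((0,\ell)\times M)$ we have $q_0\ge0$. Equality holds exactly for the functions
\[
 u=\varphi(s)e^{(n-2)\beta/2}\psi(y),\qquad
 \varphi(s)=\sqrt{2/\ell}\,e^{-ns/2}\sin\frac{\pi s}\ell,\qquad\psi\in H^1(M).
\]
Put
\[
 I_\ell=\int_0^\ell e^{(n-2)s}\varphi^2\,ds=\frac{\pi^2(1-e^{-2\ell})}{2\ell(\pi^2+\ell^2)} .
\]
Since $(e^{ns}\varphi\varphi')'=e^{ns}(\varphi'^2-\lambda_\ell\varphi^2)$, integration by parts gives
\[
 \int_0^\ell e^{(n-2)s}(\varphi'^2-\lambda_\ell\varphi^2)\,ds
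 =2\int_0^\ell e^{(n-2)s}\varphi\varphi'\,ds=-(n-2)I_\ell .
\]
Writing $\tilde\psi=e^{(n-2)\beta/2}\psi$ and completing the square, we find
\begin{equation}\label{eq:qinf}
\begin{aligned}
 q_\infty(u)&=I_\ell\int_Me^{(2-n)\beta}\Big(|d\tilde\psi|^2
 -(n-2)\tilde\psi\langle d\beta,d\tilde\psi\rangle-(n-2)\omega\tilde\psi^2\Big)
 =I_\ell\,Q_h[\psi],\\
 \int u^2\,dm&=\int_Me^{-2\beta}\psi^2 .
\end{aligned}
\end{equation}

\emph{Step 2: passage to the limit.} Let $\lambda(R)$ be the first eigenvalue of the layer. For fixed $u$, we have $q_R(u)\to q_\infty(u)$ by dominated convergence. So \eqref{eq:qinf} gives
\[
 \limsup_{R\to\infty}\varepsilon^{-2}(\lambda(R)-\lambda_\ell)\le I_\ell\,\mu_K .
\]
For the reverse inequality, let $u_R$ be a first eigenfunction with $\int u_R^2\,dm=1$. Then $q_0(u_R)+\varepsilon^2q_R(u_R)\le C\varepsilon^2$. Moreover, with norms in $L^2(dm)$,
\[
 q_R(u_R)\ge c\|d_yu_R\|^2-C(1+\|\partial_su_R\|^2),\qquad
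 \|\partial_su_R\|^2=\lambda_\ell+q_0(u_R).
\]
Hence $q_0(u_R)=O(\varepsilon^2)$, and $u_R$ is bounded in $H^1$. Along a subsequence of any sequence of radii, $u_R\to u$ weakly in $H^1$ and strongly in $L^2$, with $\|u\|=1$ and $q_0(u)=0$. Since $\|\partial_su_R\|^2\to\lambda_\ell=\|\partial_su\|^2$, the derivatives $\partial_su_R$ converge strongly. By Lemma~\ref{lem:strong}, the first two terms of $q_R(u_R)$ converge. The third is weakly lower semicontinuous. Therefore, along this subsequence,
\[
 \liminf\varepsilon^{-2}(\lambda(R)-\lambda_\ell)\ge\liminf q_R(u_R)\ge q_\infty(u)\ge I_\ell\,\mu_K .
\]
This proves the expansion.

Finally, the weight $e^{-2\beta}$ is bounded above and below by positive constants. So $\mu_K$ has the sign of the first eigenvalue of the conformal Laplacian of $h$, which is the sign of $Y(M,[h])$ \cite[Lemma 4.1]{Jin}.
\end{proof}

\begin{thebibliography}{99}
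\small
\bibitem{AH} W. Allegretto and Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.
\bibitem{BG} E. Bahuaud and R. Gicquaud, Conformal compactification of asymptotically locally hyperbolic metrics, \emph{J. Geom. Anal.} 21 (2011), 1085--1118.
\bibitem{BL} G. Barbatis and P. D. Lamberti, Monotonicity, continuity and differentiability results for the $L^p$ Hardy constant, arXiv:1509.09107.
\bibitem{Cheng} S.-Y. Cheng, Eigenvalue comparison theorems and its geometric applications, \emph{Math. Z.} 143 (1975), 289--297.
\bibitem{DENW} X. Dai, J. Ennis, X. H. Nguyen and G. Wei, A large-diameter fundamental-gap lower bound for horoconvex domains, arXiv:2606.12745.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HMR} O. Hijazi, S. Montiel and S. Raulot, The Cheeger constant of an asymptotically locally hyperbolic manifold and the Yamabe type of its conformal infinity, arXiv:1909.04902.
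\bibitem{Jin23} X. Jin, Asymptotic behavior of the first Dirichlet eigenvalue of AHE manifolds, arXiv:2307.16439.
\bibitem{Jin} X. Jin, Dirichlet eigenvalue asymptotics on conformally compact Einstein manifolds, arXiv:2610.28995.
\bibitem{Kristaly} A. Krist\'aly, New features of the first eigenvalue on negatively curved spaces, \emph{Adv. Calc. Var.} 15 (2022), 475--495.
\bibitem{LP} P. D. Lamberti and Y. Pinchover, $L^p$ Hardy inequality on $C^{1,\gamma}$ domains, arXiv:1611.00563.
\bibitem{Lee} J. M. Lee, The spectrum of an asymptotically hyperbolic Einstein manifold, \emph{Comm. Anal. Geom.} 3 (1995), 253--271.
\bibitem{LQS} G. Li, J. Qing and Y. Shi, Gap phenomena and curvature estimates for conformally compact Einstein manifolds, \emph{Trans. Amer. Math. Soc.} 369 (2017), 4385--4413.
\bibitem{Lindqvist} P. Lindqvist, On non-linear Rayleigh quotients, \emph{Potential Anal.} 2 (1993), 199--218.
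\bibitem{Park} S. Park, Effective angular asymptotics and the sharp $D^{-3}$ horoconvex gap scale, arXiv:2606.10416.
\bibitem{PAT} S. P\'erez-Ayala and A. J. Tyrrell, First eigenvalue estimates for asymptotically hyperbolic manifolds and their submanifolds, arXiv:2404.07365.
\bibitem{PT} Y. Pinchover and K. Tintarev, Ground state alternative for $p$-Laplacian with potential term, \emph{Calc. Var. Partial Differential Equations} 28 (2007), 179--201.
\bibitem{Savo} A. Savo, On the lowest eigenvalue of the Hodge Laplacian on compact, negatively curved domains, \emph{Ann. Global Anal. Geom.} 35 (2009), 39--62.
\bibitem{Tolksdorf} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.
\bibitem{Trudinger} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} 20 (1967), 721--747.
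\end{thebibliography}
\end{document}
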